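\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\widehat{\mathbb{Z}}'}
\newcommand{\Mb}{\overline{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The homeomorphism conjecture]{The homeomorphism conjecture for admissible fundamental groups: counterexamples and a corrected form in genus zero}
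\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of positive characteristic, the admissible fundamental group of a pointed stable curve depends on the moduli of the curve.
Yang's homeomorphism conjecture predicts that these groups recover the space $\overline{M}_{g,n}$ with its topology, up to Frobenius twists of the individual irreducible components.
It has been known only in dimension at most one.
We show that the conjecture fails in this form whenever $2g+n\geq 6$, because the group detects that one component has been twisted and another has not.
We then prove, in genus zero and for every $n$, the corrected conjecture in which all components are twisted simultaneously.
In every genus, we also classify the admissible fundamental groups of curves with rational components.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

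Let $p$ be a prime number and $\F$ an algebraic closure of $\F_p$.
Tamagawa discovered that curves over $\F$ have anabelian properties although no Galois group acts: a smooth hyperbolic curve of genus zero over $\F$ is determined as a scheme by its tame fundamental group (cf. \cite[Theorem 0.2]{T1}), and in any genus only finitely many hyperbolic curves over $\F$ have a given group (cf. \cite{T2}).
For singular curves, Yang showed that the admissible fundamental group determines the dual graph and the fundamental groups of the irreducible components, and he extended Tamagawa's theorem to certain pointed stable curves over $\F$ (cf. \cite{Y1}).

In \cite{Y2}, Yang gave the set $\overline{\Pi}_{g,n}$ of isomorphism classes of admissible fundamental groups of type $(g,n)$ the topology generated by the sets $\{\Pi\mid\Pi\text{ surjects onto }G\}$, where $G$ is a finite group.
He calls two curves {\it Frobenius equivalent} if their dual graphs can be identified in such a way that corresponding components, taken over minimal algebraically closed fields of definition, are isomorphic as pointed schemes.
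His {\it homeomorphism conjecture} asserts that taking fundamental groups identifies the quotient of $\Mb_{g,n}$ by Frobenius equivalence with $\overline{\Pi}_{g,n}$ as a topological space.
The assertion about the underlying sets is the {\it weak Isom-version conjecture} for pointed stable curves.
The homeomorphism conjecture has been established in dimension one.
In genus zero, open homomorphisms have been treated when the source curve is defined over $\F$ (cf. \cite{Y2}, \cite{HYZ}).

We show that Frobenius equivalence has to be replaced by a finer relation, and that the conjecture so corrected is true in genus zero.
To state this, let $\Mb_{g,n}$ be the coarse moduli space over $\F$, with numbered marked points.
For a point $\xi$, closed or not, let $\Pi_\xi$ be the admissible fundamental group of a geometric curve over $\xi$.
We use three relations.
\begin{itemize}
\item $\xi\equiv\xi'$ if there is an isomorphism of dual graphs, respecting the numbering, such that corresponding normalized components, with their special points, define the same point of $M_{g_v,n_v}$.
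\item $\xi\approx\xi'$ if $\xi\equiv\alpha\xi'$ for some $\alpha\in\mathfrak{G}:=\mathrm{Gal}(\F/\F_p)\times\mathfrak{S}_n$.
\item $\xi\rightsquigarrow\xi'$ if $\xi'$ is obtained from $\xi$ by finitely many steps, each of which is a specialization or an instance of $\equiv$.
\end{itemize}
Thus $\approx$ uses one element of $\mathrm{Gal}(\F/\F_p)$ for the whole curve, whereas Frobenius equivalence allows one for each component.

\begin{theorem}[cf. Theorems \ref{hom} and \ref{homeo}]\label{A}
Let $n\geq 3$.
\begin{enumerate}
\item[(i)] For $\xi,\xi'\in\Mb_{0,n}$, there is an open continuous homomorphism $\Pi_\xi\to\Pi_{\xi'}$ if and only if $\xi\rightsquigarrow\alpha\xi'$ for some $\alpha\in\mathfrak{G}$.
\item[(ii)] The map $\xi\mapsto\Pi_\xi$ induces a homeomorphism $\Mb_{0,n}/{\approx}\ \to\overline{\Pi}_{0,n}$.
\end{enumerate}
Both assertions also hold for the maximal prosolvable quotients of the groups.
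\end{theorem}

In arbitrary genus we obtain the following.

\begin{theorem}[cf. Theorem \ref{isom} and Corollary \ref{counter}]\label{B}
Let $2g+n>2$.
\begin{enumerate}
\item[(i)] Let $\xi,\xi'\in\Mb_{g,n}$, and suppose that all irreducible components of $\xi$ are rational. Then $\Pi_\xi\simeq\Pi_{\xi'}$ if and only if $\xi\approx\xi'$.
\item[(ii)] If $2g+n\geq 6$, there are Frobenius equivalent curves of type $(g,n)$ over $\F$ whose admissible fundamental groups are not isomorphic.
\end{enumerate}
In particular, the homeomorphism conjecture as formulated in \cite{Y2} fails for $2g+n\geq6$, and holds for the type $(0,n)$ exactly when $n\leq 5$.
\end{theorem}

The failure is that the map in the conjecture is not well defined (cf. Remark \ref{scope}).
We do not prove the corrected conjecture in positive genus.

As in \cite{T1}, all information is extracted from generalized Hasse--Witt invariants of Kummer coverings.
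The use of maximal invariants to locate marked points follows \cite{Y2}, \cite{Y3}.
Tamagawa's method detects linear relations among the marked points, which suffices over $\F$.
Here we construct coverings on which the relevant Cartier matrix is a prescribed matrix of linear forms.
Since every polynomial is a determinant of affine linear forms (cf. \cite{Va}), these coverings detect algebraic relations.

The main difficulty is a homomorphism from a smooth curve to a singular one.
The invariants of the singular curve split into contributions of its components, and it is not enough to examine these one at a time: one has to show that they occur in a common degeneration.
We therefore pass information along the dual tree.
A function on the moduli of a subtree is realized as the solution of a system of residue equations, and it becomes visible from the adjacent component after multiplication by the parameter of the node.

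In \S\ref{S1} we express the invariants in terms of residues, and in \S\ref{S2} we compare them along an open homomorphism.
In \S\ref{S3} we introduce the rings that record the relations to be tested.
\S\ref{S4} treats the residue equations attached to a subtree, and \S\ref{S5} contains the construction of the coverings.
Theorems \ref{A} and \ref{B} are deduced in \S\ref{S6}.

\setcounter{section}{-1}
\section{Notations and conventions}\label{S0}

\noindent{\bf Fields:}

Base fields are algebraically closed extensions of $\F$, with a fixed embedding of $\F$.
The letter $N$ denotes a positive integer prime to $p$.
We put $\mu_N=\mu_N(\F)$, $\Zp=\varprojlim\mathbb{Z}/N$ and $\Zp(1)=\varprojlim\mu_N$.

\medskip\noindent{\bf Curves:}

For a pointed stable curve $X$, let $\Pi_X$ be its admissible fundamental group.
Up to and including Theorem \ref{homeo}, $\Pi_X$ may equally be read as the maximal prosolvable quotient.
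The {\it special points} of a normalized component $X_v$ are the marked points and the branches of nodes.
We use the following standard facts (cf. \cite{SGA1}, \cite{Sa}, \cite[\S1]{Y2}).
\begin{enumerate}
\item[(F1)] The admissible fundamental group is the fundamental group of a graph of profinite groups on the dual graph.
The vertex group $\Pi_v$ is the tame fundamental group of $X_v$ minus its special points.
A special point $s$ defines, up to conjugacy, an inertia map $\iota_s:\Zp(1)\to\Pi_v$.
At a node with branches $s,s'$, one identifies $\iota_s(\zeta)$ with $\iota_{s'}(\zeta^{-1})$.
These data are invariant under extension of the base field.
\item[(F2)] $\Pi_X$ is topologically finitely generated.
A specialization of pointed stable curves induces a surjection of fundamental groups, compatible with inertia at the marked points and bijective on maximal prime-to-$p$ quotients.
These quotients are the same as in characteristic zero.
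\end{enumerate}
Hence $\xi\approx\xi'$ implies $\Pi_\xi\simeq\Pi_{\xi'}$, and $\xi\rightsquigarrow\xi'$ implies that $\Pi_\xi$ surjects onto $\Pi_{\xi'}$.

\medskip\noindent{\bf Differential forms:}

A rational $1$-form is {\it residue-free} on a set if its residue at each point of the set vanishes.
For a power $Q=p^e$, let $C_Q$ be the $e$-th iterate of the Cartier operator.
It is additive, commutes with separable pull-back, and satisfies
\[C_Q(a^Q\omega)=aC_Q(\omega),\qquad C_Q\Bigl(\sum_i a_it^i\,\frac{dt}{t}\Bigr)=\sum_i a_{Qi}^{1/Q}t^i\,\frac{dt}{t}.\]
Thus $\Res\omega=(\Res C_Q\omega)^Q$, and a pole of order at most $Q$ becomes at most a simple pole.

\medskip\noindent{\bf Discs:}

Let $K$ be a base field with a nontrivial real-valued absolute value, $\mathcal{O}$ its valuation ring and $k'$ its residue field.
A {\it disc} is a set $D=a+b\mathcal{O}$ with $b\neq0$; it has the coordinate $x_D=(x-a)/b$.
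The fibers of the reduction map $D\to k'$ are its {\it residue discs}.
For a nonzero rational function $U$ and a nonzero form $\omega$, we write $|U|_D$ and $|\omega|_D$ for the Gauss norms of $U$ and $\omega/dx_D$ in this coordinate.
After scaling to norm one, they have {\it reductions on $D$}, which are defined up to constants.
The order of a reduction at a point of $k'$ is the sum of the orders in the corresponding residue disc.
The residue of a reduced form is the reduction of the sum of the residues there.

\section{Generalized Hasse--Witt invariants of stable curves of genus zero}\label{S1}

For a pointed stable curve $X$ over $k$ and a nontrivial continuous character $\chi:\Pi_X\to\F^\times$, put
\[\gamma(\chi):=\dim_\F H^1(\Pi_X,\F(\chi^{-1})).\]
We have $\gamma(\chi^p)=\gamma(\chi)$, and $\gamma$ does not decrease when $\chi$ is pulled back along a surjection.
If $X$ is smooth, Artin--Schreier theory and Serre duality identify $\gamma(\chi)$ with the dimension of the Cartier-bijective part of the $\chi^{-1}$-eigenspace of regular forms on the cyclic covering defined by $\chi$ (cf. \cite{Bo}, \cite{T1}).

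Suppose that $X$ has type $(g,n)$ with $n\geq1$, and that $\chi\circ\iota_s$ is the $d_s$-th power of $\Zp(1)\to\mu_N$, where $0\leq d_s<N$.
Then
\begin{equation}\label{bound}
\gamma(\chi)\leq g-1+\sum_s d_s/N\leq g+n-2 .
\end{equation}
Indeed, for smooth $X$ the middle term is the dimension of the whole eigenspace, and the general case follows by smoothing and (F2).

\begin{Def}
For $u\in k(x)^\times$, let $A(u)\subset\mathbb{P}^1(k)$ be its set of poles, and $L(u)$ the space of forms which are regular outside $A(u)$ and have at most simple poles.
We call $u$ {\it ordinary} if there is no nonzero $\omega\in L(u)$ such that $u\omega$ is residue-free on $\mathbb{P}^1$.
\end{Def}

A function with at most one pole is ordinary, since then $L(u)=0$.

For the rest of this section, $X$ has type $(0,n)$ and $D$ is a divisor of degree zero supported on the marked points. We write:
\begin{itemize}
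\item $\chi_D:\Pi_X\to\Zp(1)$ for the homomorphism with $\chi_D(\iota_s(\zeta))=\zeta^{D(s)}$;
\item $\chi_{D,q}$ for its composite with $\Zp(1)\to\mu_{q-1}$, where $q$ is a power of $p$;
\item $u_v$ for a function on $X_v$ whose order at each special point is the sum of the $D(s)$ over the marked points $s$ lying in that direction, and which has no other zeros or poles.
\end{itemize}
The map $D\mapsto\chi_D$ identifies $\Hom(\Pi_X,\Zp(1))$ with the group of divisors of degree zero with coefficients in $\Zp$.
We call $D$ {\it ordinary} if every $u_v$ is ordinary.

\begin{Prop}\label{crit}
Suppose that $D$ is negative at exactly $m\geq1$ points and that $q-1>\sum_s|D(s)|$.
Then $\gamma(\chi_{D,q})\leq m-1$, with equality if and only if $D$ is ordinary.
\end{Prop}

\begin{proof}
On $\Pi_v$, the character $\chi=\chi_{D,q}$ is the Kummer character of $z^{q-1}=u_v$.
Let $z_v$ be the dimension of the space of $1$-cocycles of $\Pi_v$ in $\F(\chi^{-1})$.
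If $u_v$ is constant, then $z_v=\dim\Hom(\Pi_v,\F)=0$.
Otherwise $\chi$ is nontrivial on $\Pi_v$, and the eigenspace of regular forms is $z^{-1}L(u_v)$, because all orders of $u_v$ are smaller than $q-1$ in absolute value.
We have $C_q(z^{-1}\omega)=z^{-1}C_q(u_v\omega)$, and $C_q(u_v\omega)\in L(u_v)$ vanishes exactly when $u_v\omega$ is residue-free.
So in both cases $z_v\leq|A(u_v)|$, with equality exactly when $u_v$ is ordinary.

Let $e$ be the number of nodes at which $\chi$ is ramified.
Each of them is a pole on exactly one of its two branches, and the other nodes are not poles.
Hence $\sum_v|A(u_v)|=m+e$.
The cocycles of an edge group are coboundaries; they form a space of dimension one at a ramified node and zero elsewhere.
By (F1), the cocycles of $\Pi_X$ form the kernel of the difference map from vertex cocycles to edge cocycles.
This map is surjective, already on coboundaries, since the graph is a tree.
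Therefore $\gamma(\chi)+1=\sum_vz_v-e$.
\end{proof}

\begin{Lem}\label{max}
Suppose that $D$ is positive at only one point, that its negative coefficients have the form $-p^i$, and that each value $-p^i$ occurs at most $p-1$ times. Then $D$ is ordinary.
\end{Lem}

\begin{proof}
Place the direction of the positive point at $\infty\in X_v$.
Then $u_v=\prod_{i=0}^{l-1}g_i^{-p^i}$ with polynomials $g_i$ of degree less than $p$.
The operator $\omega\mapsto C_{p^l}(u_v\omega)$ is the composite of the operators $\omega\mapsto C_p(\omega/g_i)$ on $L(u_v)$, so it suffices to show that these are injective.

Suppose that $\omega\neq0$ and $C_p(\omega/g_i)=0$.
The form $\omega/g_i$ is residue-free and has poles of order at most $p$.
By partial fractions it equals $df$, where $f(\infty)=0$ and $g_if$ is a polynomial.
Then $1\leq\ord_\infty f\leq\deg g_i<p$, so $\ord_\infty df<\deg g_i$.
This is impossible because $\omega$ is regular at $\infty$.
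\end{proof}

\section{Marked points and Kummer coverings under open homomorphisms}\label{S2}

Let $X/k$ and $X'/k'$ be pointed stable curves of type $(0,n)$, and let $\phi:\Pi_X\to\Pi_{X'}$ be an open continuous homomorphism.
A {\it Kummer covering} of $X$ is the $\mu_N$-covering defined by $\chi_{s-t}$ modulo $N$, for two distinct marked points $s,t$.
It has type $(0,N(n-2)+2)$.

The next proposition is a form of the reconstruction of inertia groups and field structures in \cite{T1} and \cite{Y2}. In genus zero it has a short direct proof.

\begin{Prop}\label{cusps}
The homomorphism $\phi$ is surjective.
There are a unique bijection $\beta$ from the marked points of $X$ to those of $X'$ and a unique $\sigma\in(\Zp)^\times$ such that
\[\chi_{\beta D}\circ\phi=\chi_D^{\sigma}\qquad\text{for all }D.\]
The map $\zeta\mapsto\zeta^\sigma$ on $\F^\times$ extends to an automorphism of the field $\F$.
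\end{Prop}

\begin{proof}
If the image has index $d$, its pro-$\ell$ abelianization has rank $d(n-2)+1$ for $\ell\neq p$.
This is at most $n-1$, so $d=1$.
It follows that $\phi^*$ is bijective on $\Hom(-,\Zp(1))$.

Let $Y'\to X'$ be a Kummer covering with $n'$ marked points, and let $Y\to X$ be the corresponding covering.
Its type satisfies $2g_Y+n_Y=n'$.
By Lemma \ref{max} and Proposition \ref{crit}, some character of $\Pi_{Y'}$ has $\gamma=n'-2$.
Pulling it back and applying (\ref{bound}) gives $n'-2\leq g_Y+n_Y-2$.
So $g_Y=0$, and the cyclic covering $Y\to X$ is ramified at exactly two marked points, where it is totally ramified.

Letting $N$ vary, we find that $\phi^*\chi_{s'-t'}$ is a power of some $\chi_{s-t}$ with unit exponent.
This defines a bijection between the two-element sets of marked points.
It preserves triangles, which are the triples that are linearly dependent modulo $\ell$.
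Two such sets meet exactly when they lie in a triangle, and the family of sets containing a given point is characterized as a maximal pairwise meeting family without a triangle.
Hence the bijection comes from a unique bijection $\beta$ of points.
The relations $(s-t)+(t-r)=s-r$ show that all the exponents have a common value $\sigma$.

Apply this also to $\Pi_Y\to\Pi_{Y'}$.
The restriction of $\chi_D$ to $\Pi_Y$ is the character of the pull-back of $D$.
Therefore the resulting bijection $\beta_Y$ lies over $\beta$, and the exponent is again $\sigma$.
For the last assertion we may thus assume that $n$ is as large as we like.

Let $m\geq1$ and $q=p^{m+1}$.
Let $D$ take each value $-p^i$, $0\leq i<m$, exactly $p-1$ times, and the value $p^m-1$ once.
Then $\gamma(\chi_{D,q}^{\sigma p^j})\geq m(p-1)-1$ for all $j$, by Lemma \ref{max} applied to $X'$.
Let $a_i\in(0,1)$ be the fractional part of $\sigma p^i/(q-1)$, where $\sigma$ is taken modulo $q-1$.
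In (\ref{bound}), the negative points contribute the terms $1-a_{i+j}$ and the positive point contributes less than $1$. Hence
\[(p-1)\sum_{i=0}^{m-1}a_{i+j}<1 .\]
Summing over $j$ modulo $m+1$ gives $(p-1)\sum_{i=0}^ma_i<(m+1)/m\leq2$.
The left side is the sum of the $p$-adic digits of $\sigma$ modulo $q-1$.
So $\sigma$ is a power of $p$ modulo every such $q-1$.
\end{proof}

We call $\phi$ {\it normalized} if $\beta$ respects the numberings and $\sigma=1$.
This can be achieved by renumbering the marked points of $X'$ and changing the embedding $\F\to k'$, that is, by moving the moduli point of $X'$ by an element of $\mathfrak{G}$.
Until the end of this section, $\phi$ is normalized.

\begin{Rem}\label{transfer}
Towers of Kummer coverings $Y\to X$ and $Y'\to X'$ correspond under $\phi$.
At each step, $\beta_Y$ lies over the preceding bijection, and it is $\mu_N$-equivariant by its uniqueness.
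Proposition \ref{crit} gives the following implication for every divisor $D$ on $Y$:
\[\text{if $\beta_YD$ is ordinary on $Y'$, then $D$ is ordinary on $Y$.}\]
This is the only property of $\phi$ used from now on.
\end{Rem}

\begin{Cor}\label{edges}
Every partition of the marked points defined by a node of $X$ is defined by a node of $X'$.
\end{Cor}

\begin{proof}
For four marked points, put $D=p[b]+[d]-[a]-p[c]$.
If $u_v$ has two poles, we may place the directions of $a$ and $c$ at $0$ and $\infty$; the directions of $b$ and $d$ then satisfy $b\neq0,\infty$ and $d\neq0$.
In this case $L(u_v)$ is spanned by $dx/x$, and $u_v=(x-b)^p(x-d)/x$, where the factor $x-d$ is omitted if $d=\infty$.
The residue of $u_v\,dx/x$ at $0$ vanishes exactly when $d=\infty$.
Thus $D$ fails to be ordinary exactly when a node separates $\{a,b\}$ from $\{c,d\}$.

By Remark \ref{transfer}, every such separation on $X$ also occurs on $X'$.
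So the two parts of a partition defined by a node of $X$ span disjoint subtrees of the dual tree of $X'$.
By stability, these subtrees are joined by a single edge.
\end{proof}

Now choose an algebraically closed valued field $K$ with residue field $k'$, as in \S\ref{S0}, and a smooth pointed curve over $K$ with stable reduction $X'$.
We regard $\F$ as diagonally embedded in $k\times K$.
Polynomials, rational functions and forms over $k\times K$ are treated componentwise.

\begin{Def}
A {\it configuration} is a finite subset $S\subset k\times K$ on which both projections are injective.
If $|S|\geq2$, we write $\xi(S)\in M_{0,|S|+1}$ for the point given by the first components and $\infty$.
We write $\xi'(S)\in\Mb_{0,|S|+1}$ for the stable reduction of the curve given by the second components and $\infty$.
\end{Def}

Fix a component $X_v$.
Choose a set $J$ of marked points containing one point in each direction from $X_v$, and call one of them $\infty$.
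Take affine coordinates on $X_v$ and on the lift of $X'$, both with their pole at $\infty$.
The positions of the other points of $J$ form a configuration $S_v$.

\begin{Prop}\label{family}
There is a family $\PP$ of configurations containing $S_v$ such that every $S\in\PP$ has the following properties.
\begin{enumerate}
\item[(P1)] $a+bS\in\PP$ for $a\in k\times K$ and $b\in(k\times K)^\times$.
\item[(P2)] Let $u=\prod_{z\in S}(x-z)^{d_z}$ with $d_z\in\mathbb{Z}$.
If the second component of $u$ has ordinary reduction on every disc, then the first component is ordinary.
\item[(P3)] If $0,1\in S$, then for every $N$ there is a $\mu_N$-stable $\wt S\in\PP$ containing $1$ such that $y\mapsto y^N$ induces a bijection $\wt S/\mu_N\to S$.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider all towers of Kummer coverings in which each step is branched at $\infty$ and at another point lying over $J$.
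In such a tower, $Y$ has one component over $X_v$, and the points over $J$ lie in distinct directions from it.
The curve $Y'$ is the stable reduction of the corresponding covering of the lift of $X'$.
Match the points over $J\setminus\{\infty\}$ by $\beta_Y$, and let $\PP$ consist of the resulting configurations in all affine coordinates.
The functions $u_v$ on the components of $Y'$ are reductions on discs.
So (P2) and (P3) follow from Remark \ref{transfer}.
\end{proof}

\section{Rings attached to configurations}\label{S3}

In this section and the next two, we write:
\begin{itemize}
\item $\oo:=k\times\mathcal{O}$;
\item $\bar a\in k'$ for the reduction of the second component of $a\in\oo$;
\item $\cl{E}$, for $E\subset\oo$, for the set of $r\in\oo$ such that $r^{p^s}=g_1/g$ for some $s\geq0$ and some $g,g_1\in\F[E]$ with $g\in\oo^\times$.
\end{itemize}
An $\F$-subalgebra $B\subset\oo$ is {\it closed} if it is perfect and $B\cap\oo^\times=B^\times$.
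Thus $\cl E$ is the smallest closed subalgebra containing $E$, and each of its elements involves only finitely many elements of $E$.

We call $E$ {\it good} if every element of $\F[E]$ whose first component is zero has reduction zero.
In other words, the algebraic relations among the first components also hold among the reductions.
If $E$ is good, so is $\cl E$.
A good closed algebra $B$ is local, with maximal ideal $\m_B=\{a\in B\mid\bar a=0\}$.

Let $w$ be a configuration with $|w|\geq2$.
A {\it chart} of $w$ is a coordinate $(z-a)/(b-a)$, where $a,b\in w$ have second components at maximal distance.
In a chart we have $0,1\in w\subset\oo$.
The ring $\cl w$ does not depend on the chart, and it contains the coefficients of every change of chart.
The fibers of $z\mapsto\bar z$ on $w$ are the {\it children} of $w$, and $w$ is their {\it parent}.
The {\it clusters} of a configuration are the configuration itself and its iterated children, as far as they have at least two points.
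The clusters of $S$ correspond to the components of $\xi'(S)$.

\begin{Def}
Let $w$ be given in a chart.
For a child $c$ with $|c|\geq2$, choose a chart $(z-a)/(b-a)$ of $c$ and put $t_c=b-a$.
Define recursively
\[\R(w):=\Bigl\langle\, w\cup\bigcup_{c}t_c\R(c)\Bigr\rangle,\]
where $c$ runs through the children with at least two points.
\end{Def}

The ring $\R(w)$ is independent of the charts.
Note that $\bar t_c=0$, while the first component of $t_c$ is nonzero.

\begin{Lem}\label{distort}
Let $c$ be a child of $w$ with $|c|\geq2$ and $t_c=b-a$, and suppose that the rings $\R$ of all clusters of $c$ are good.
Let $B$ be a closed algebra containing $c$ and $t_c\R(c)$.
Let $f\in B[y]$ map $c$ bijectively onto a configuration, and suppose that $df/dy$ takes values in $\oo^\times$ on $c$.
Then $(f(b)-f(a))\R(f(c))\subset B$.
\end{Lem}

\begin{proof}
We use induction on $|c|$.
Put $t=t_c$.
Let $I$ be the ideal of $B$ generated by the sets $t^{1/p^s}\R(c)$, $s\geq0$, and put $B_c=\R(c)+I$.
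Since $\R(c)I\subset I$, this is a perfect algebra, and $tB_c\subset B$.

The algebra $B_c$ is closed.
Indeed, suppose that $r+i\in\oo^\times$ with $r\in\R(c)$ and $i\in I$.
Then $\bar r\neq0$, so $r\in\R(c)^\times$ by goodness.
The element $1+i/r$ is then a unit of $B$, and its inverse lies in $1+I$.

By Taylor expansion, $f(b)-f(a)\in tB^\times$, and
\[f_c(y):=\frac{f(a+ty)-f(a)}{f(b)-f(a)}\in y+I[y].\]
So $f_c$ expresses $f$ in charts of $c$ and $f(c)$, it maps children onto children, and its derivative takes values in $\oo^\times$ on $c$.
The induction hypothesis, applied to $B_c$, $f_c$ and the children of $c$, gives $\R(f(c))\subset B_c$.
\end{proof}

\begin{Rem}\label{glue}
Let $\xi$ and $\xi'$ lie in a closed stratum $\prod_v\Mb_{0,n_v}$ of $\Mb_{0,n}$.
If their projections satisfy $\xi_v\rightsquigarrow\xi'_v$ for all $v$, then $\xi\rightsquigarrow\xi'$.
To see this, change one factor by one step at a time.
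Points with the same projections are related by $\equiv$, and a step $\equiv$ in one factor is a step $\equiv$ in the product.
For a specialization, first replace $\xi$ by the generic point of the product of the closures of the $\xi_v$, which is irreducible because $\F$ is algebraically closed.
\end{Rem}

\begin{Prop}\label{special}
If $\R(w)$ is good for every cluster $w$ of $S$, then $\xi(S)\rightsquigarrow\xi'(S)$.
\end{Prop}

\begin{proof}
We use induction on $|S|$, allowing $k$ to vary.
If $S$ is its only cluster, the hypothesis says that $\xi(S)$ specializes to $\xi'(S)$.
Suppose that there are other clusters.

The first projection of $\R(S)$ is a local subring of $k$.
Choose a valuation $\nu$ of $k$ dominating it, and apply $\nu$ to elements of $\oo$ through their first components.
For a cluster $w\neq S$, let $s_w$ be the product of the $t_c$ over the clusters $c$ with $w\subset c\subsetneq S$.
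Then $s_w\R(w)\subset\m_{\R(S)}$, so
\[\nu(s_w)+j\nu(r)>0\qquad(r\in\R(w),\ j\geq0).\]
Put $\delta=\max_w\nu(s_w)>0$, and consider the valuation ring
\[O:=\{a\in k\mid j\nu(a)\geq-\delta\text{ for all }j\geq1\}.\]
It contains the first projection of every $\R(w)$.
Some $s_w$ is a nonunit of $O$, and hence so is some $t_c$.

Call a cluster $c$ {\it cut} if $c=S$ or $t_c$ is a nonunit of $O$.
Let $w'$ be the smallest cluster containing two given points of a cluster $w$.
In a chart of $w$, the difference of the two points is a unit of $\R(w')$ times the product of the $t_c$ with $w'\subset c\subsetneq w$.
It follows that the specialization $\eta$ of $\xi(S)$ defined by $O$ has one component for each cut cluster, and that its dual tree is a contraction of that of $\xi'(S)$.

For a cut cluster $w$, form a subset of $w$ by keeping only one point from each maximal cut cluster strictly contained in $w$.
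Reduce the first components modulo the maximal ideal of $O$, in a chart of $w$.
This gives a configuration $S_w\subset k_O\times K$, where $k_O$ is the residue field of $O$, and $|S_w|<|S|$.
The points $\xi(S_w)$ and $\xi'(S_w)$ are the projections of $\eta$ and $\xi'(S)$ to the factor indexed by $w$ of the closed stratum of $\eta$.

Each cluster of $S_w$ comes from a cluster $w'$ of $S$ all of whose children meet the chosen subset.
The image of $\R(w')$ in $k_O\times\mathcal{O}$ is perfect, and its elements with nonzero reduction are invertible in it.
So this image is good and closed.
By induction on $|w'|$, it contains the ring of the corresponding cluster of $S_w$.
Hence $\xi(S_w)\rightsquigarrow\xi'(S_w)$ by the induction hypothesis, and Remark \ref{glue} gives $\eta\rightsquigarrow\xi'(S)$.
\end{proof}

\section{Residue equations in a residue disc}\label{S4}

The first lemma takes place over $K$ alone.
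It says that ordinary poles inside a residue disc have no effect on the reduction of a solution of the residue equations.

\begin{Lem}\label{small}
Let $\Omega$ be a finite union of residue discs of $\mathcal{O}$, and let $U\in K(x)^\times$.
Suppose that the divisor of $U$ has positive degree in each of these residue discs, and that $U$ has ordinary reduction on every disc contained in $\Omega$.
Let $A$ be the set of poles of $U$ in $\Omega$, and put $\Delta=\prod_{a\in A}(x-a)$.
If $s\in K(x)$ has no pole in $\Omega$ and $|s|_{\mathcal{O}}\leq1$, there is a unique polynomial $f$ of degree less than $|A|$ such that $U\cdot(s+f/\Delta)\,dx$ is residue-free on $A$.
It satisfies $|f|_{\mathcal{O}}<1$.
\end{Lem}

\begin{proof}
It suffices to prove the inequality for every solution, since the case $s=0$ then shows that the square linear system is invertible.
Suppose that the inequality fails.
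After scaling $s$ and $f$, we may assume that $|f|_{\mathcal{O}}=1$.
Then the reduction of $\omega=(s+f/\Delta)\,dx$ on $\mathcal{O}$ has a pole at the point corresponding to some residue disc $\Omega_0\subset\Omega$.

Consider the tree of discs of radius $\rho\leq1$ centered at the points of $A\cap\Omega_0$.
On this tree, $\log|\omega|_D$ and $\log|U|_D$ are piecewise linear in $\log\rho$, with finitely many breaks.
Let $\bar\omega$ and $\bar U$ be the reductions on $D$.
On leaving $D$ in the direction of a point $P\in\mathbb{P}^1(k')$, the two slopes are
\[-(\ord_P\bar\omega+1)\qquad\text{and}\qquad-\ord_P\bar U .\]
As $\rho\to0$, the first function is bounded above and the second tends to $+\infty$.
So we can choose a disc $D$ which maximizes $|\omega|_D$ and, subject to this, minimizes $|U|_D$.
It is not $\mathcal{O}$, because on entering $\Omega_0$ the first slope is nonnegative and the second is negative.

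On this disc, $\bar\omega$ is regular in the directions outside the tree, and it has at most simple poles in the other directions.
At such a pole the first slope is zero, so $\ord_P\bar U\leq0$ by the choice of $D$.
Since $\bar U\bar\omega$ is residue-free, $\ord_P\bar U=0$ is impossible.
Therefore $\bar\omega\in L(\bar U)$, contrary to the assumption that $\bar U$ is ordinary.
\end{proof}

\begin{Def}
An {\it ordinary weight} on a configuration $c$ is a family of integers $\mathfrak{d}=(d_z)_{z\in c}$ with positive sum, such that the second component of $u=\prod_z(x-z)^{d_z}$ has ordinary reduction on every disc.
\end{Def}

Let $c$ be a child of a configuration $w$ given in a chart, $\mathfrak d$ an ordinary weight on $c$, and $B$ a good closed algebra containing $w$. We write:
\begin{itemize}
\item $\Gamma$ for the monic denominator of $u$, and $\Delta:=\prod_{d_z<0}(x-z)$;
\item $\V:=\Delta^{-1}B[x]\,dx\,/\,\Gamma B[x]\,dx$, a free module of rank one over $B[x]/(\Gamma\Delta)$;
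\item $\V^{\mathrm{reg}}$ for the image of $B[x]\,dx$ in $\V$;
\item $\V^0$ for the $B$-module of those $\omega\in\V$ for which $u\omega$ is residue-free on $c$, in both components.
\end{itemize}

\begin{Def}
The weight $\mathfrak d$ is {\it rational over $B$} if $\V^{\mathrm{reg}}\subset\V^0+\m_B\V$.
\end{Def}

\begin{Lem}\label{rational}
\begin{enumerate}
\item[(i)] The condition is unchanged if, in the definition of $\V^0$, we multiply $u$ by a unit of $B[x]/(\Gamma\Delta)$.
\item[(ii)] Let $\wt c$ be a child of another configuration $\wt w\subset B$ given in a chart.
Let $f\in B[y]$ map $\wt c$ bijectively onto $c$, and suppose that $df/dy$ takes values in $B^\times$ on $\wt c$.
Then the same integers define an ordinary weight on $\wt c$, which is rational over $B$ if and only if $\mathfrak d$ is.
\item[(iii)] If $\mathfrak d$ is rational over $B$, then for every $s\in B[x]$ there is $g\in\m_B[x]$ with $\deg g<\deg\Delta$ such that $u\cdot(s+g/\Delta)\,dx$ is residue-free on $c$.
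\end{enumerate}
\end{Lem}

\begin{proof}
(i) Multiplication by a unit preserves $\V^{\mathrm{reg}}$ and $\m_B\V$.

(ii) The second component of $f$ is an isomorphism between the two residue discs.
It therefore identifies the reductions on the discs inside them.
On any other disc the reductions have at most one pole.
This proves that the weight is ordinary.
For $z\in\wt c$, the polynomial $f(y)-f(z)$ is $y-z$ times a polynomial with unit values on $\wt c$.
Hence pull-back defines a map between the two modules $\V$, which is bijective modulo $\m_B$ and therefore bijective; the same holds for $\V^{\mathrm{reg}}$.
Pull-back preserves residues, and it takes $u$ to a unit multiple of the function attached to $\wt c$.
Now apply (i).

(iii) We have $\V=\V^{\mathrm{reg}}\oplus\V^{\mathrm{pol}}$, where $\V^{\mathrm{pol}}$ consists of the forms $g\,dx/\Delta$ with $\deg g<\deg\Delta$.
The projection of $\V^0\cap(\V^{\mathrm{reg}}\oplus\m_B\V^{\mathrm{pol}})$ to $\V^{\mathrm{reg}}$ is surjective modulo $\m_B$.
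By Nakayama's lemma, it is surjective.
\end{proof}

By (ii), rationality does not depend on the chart of $w$.

\section{Detection of algebraic relations by Kummer coverings}\label{S5}

Fix a family $\PP$ satisfying (P1)--(P3).
Let $w$ be a cluster of some $S\in\PP$.
A {\it Kummer step} is a passage $\wt S\to S$ as in (P3), after an affine change of coordinate; its {\it center} is the point moved to $0$.
A {\it tower over $w$} is a sequence of Kummer steps whose centers lie over $w$.

For a step of degree $N$ centered in $w$, the inverse image $\wt w$ is a cluster, and in suitable charts the map $\wt w\to w$ is $y\mapsto y^N$.
The child containing the center has a child of $\wt w$ as its inverse image.
Over every other child $c$ lie $N$ children, which we call {\it copies} of $c$; each maps bijectively onto $c$ with invertible derivative.
Copies of copies are also called copies.
For a tower over $w$, it follows that $\cl w\subset\cl{\wt w}$, and that in any charts the map $\wt w\to w$ is a polynomial over $\cl{\wt w}$ with invertible leading coefficient.

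The next lemma is a version of the universality of the determinant (cf. \cite{Va}).

\begin{Lem}\label{linear}
Let $g\neq0$ and $g_1,\dots,g_m$ $(m\geq1)$ be polynomials over $\F$ in finitely many variables.
There are a square matrix $\Phi$ of polynomials of degree at most one and constant columns $e_1,\dots,e_m$ such that $\det\Phi\in\F^\times g^m$ and the sum of the entries of $\Phi^{-1}e_j$ is $g_j/g$.
\end{Lem}

\begin{proof}
Take a finite set of monomials which is closed under taking divisors and contains those of $g$ and of the $g_j$.
Introduce an unknown $\lambda_\mu$ for each monomial $\mu$.
For $\mu\neq1$, choose a factorization $\mu=X\mu'$ with $X$ a variable, and impose $\lambda_\mu-X\lambda_{\mu'}=0$.
Add the equation $\sum_\mu g^{(\mu)}\lambda_\mu=1$, where $g=\sum_\mu g^{(\mu)}\mu$.
This system has determinant $\pm g$ and solution $\lambda_\mu=\mu/g$, so $g_j/g$ is a constant linear form in the solution.

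Take the direct sum of $m$ copies of its matrix and of the $1\times1$ matrix $(1)$.
As output form, use the form for $g_j$ on the $j$-th block and $1$ on the last block.
This form is nonzero, so a constant change of the unknowns turns it into the sum of the entries.
\end{proof}

\begin{Prop}\label{key}
Let $w$ be a cluster of $S\in\PP$, given in a chart.
Let $c_1,\dots,c_l$ $(l\geq0)$ be distinct children containing neither $0$ nor $1$, and let $\mathfrak d_i$ be an ordinary weight on $c_i$.
Let $A$ be the set of points of negative weight.
Let $Z$ be the complement in $w$ of the $c_i$ and of the child containing $1$.
Suppose that
\begin{enumerate}
\item[(a)] $w\subset\F^\times\cdot Z$;
\item[(b)] $Z$ contains points $b_1,\dots,b_{|A|}$ with distinct nonzero reductions.
\end{enumerate}
Then there is a good closed algebra $B\supset w$ with the following properties.
\begin{enumerate}
\item[(i)] Every $\mathfrak d_i$ is rational over $B$.
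\item[(ii)] Suppose that $w$ has a parent $W$, and let $r_1,\dots,r_m\in B$.
There are a Kummer step of degree $N\geq2$ centered at $0$ and an ordinary weight $\wt{\mathfrak d}$ on $\wt w$ such that $t_wr_1,\dots,t_wr_m$ belong to every good closed algebra $B'\supset\cl{\wt W}$ over which $\wt{\mathfrak d}$ is rational.
\end{enumerate}
\end{Prop}

\begin{proof}
{\it Step 1: the quantities to be tested.}
Let $u$ be the product of the functions attached to the $\mathfrak d_i$, and put $\Delta=\prod_{a\in A}(x-a)$.
Fix a power $Q\geq p$ of $p$ larger than the degree of the denominator of $u$. Put
\[U^\flat=u\,x^e\prod_i(x-b_i)^{Q-1},\]
where $e\geq Q$ is chosen so that the order of the pole at $\infty$ is a multiple $\delta Q$ of $Q$.
Write $Z=\{z_0,z_1,\dots\}$, fix a power $Q'>\delta$ of $p$, and put
\[H=\prod_\alpha(x-z_\alpha)^{Q'p^\alpha},\qquad U=U^\flat H^Q .\]

Let $0\leq r<Q$.
The poles of $x^{-r}U$ are $A$ and $\infty$.
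On a disc inside the residue disc of $c_i$, its second component has the same reduction as the function attached to $\mathfrak d_i$.
On any other disc the reduction is a polynomial.
By (P2), the first component of $x^{-r}U$ is therefore ordinary.
Using this for the first component and Lemma \ref{small} for the second, we obtain unique forms
\[\theta_r=\Bigl(\frac1{x-1}+\frac{f_r}{\Delta}\Bigr)dx,\qquad\theta_*=\Bigl(1+\frac{f_*}{\Delta}\Bigr)dx,\qquad\deg f_r,\ \deg f_*<|A|,\]
such that $x^{-r}U\theta_r$ and $x^{-1}U\theta_*$ are residue-free on $A$.
The coefficients of $f_r$ and $f_*$ lie in $\oo$ and have reduction zero.

The poles on $A$ have order at most $Q$, and $H$ has no zero on $A$.
So $x^{-r}U^\flat\theta_r$ is also residue-free on $A$, and we can write
\[C_Q(x^{-r}U^\flat\theta_r)=\psi^\flat_r\,\frac{dx}{x-1},\qquad C_Q(x^{-r}U\theta_r)=\psi_r\,\frac{dx}{x-1},\qquad C_Q(x^{-1}U\theta_*)=\psi_*\,\frac{dx}{x-1},\]
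with polynomials $\psi_r^\flat$, $\psi_r=H\psi^\flat_r$ and $\psi_*$ over $\oo$.
Let $\kappa$ be the sum of the finite residues of $\theta_0$; then $\bar\kappa=1$.
Expansion at $\infty$ shows that $\psi_*$ is monic, that $\deg\psi_r^\flat\leq\delta$, and that the coefficient of $x^\delta$ in $\psi_0^\flat$ is $\kappa^{1/Q}$.

Let $\Psi$ be the family of all coefficients of $\psi_0,\dots,\psi_{Q-1}$.
The polynomial $H$ is monic in $x^{Q'}$, and each $\pm z_\alpha^{Q'p^\alpha}$ occurs among its coefficients.
Since $Q'>\delta$, it follows that
\begin{equation}\label{contains}
\Psi\text{ contains $\kappa^{1/Q}$, each $\kappa^{1/Q}z_\alpha^{Q'p^\alpha}$ up to sign, and the coefficients of each $\psi^\flat_r$.}
\end{equation}

\medskip
{\it Step 2: forms on a Kummer covering.}
Let $\Phi$ be any square matrix whose entries are $\F$-linear combinations of $\Psi$, and let $e_1,\dots,e_m$ be constant columns.
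Index the rows and columns by a finite set $T\subset\F^\times$.
Let $N=QM+1$ satisfy $T\subset\mu_N$ and $M\geq m+|T|$, and put $x=y^N$.
Let $\wt A\subset\wt S$ be the inverse image of $A$.
For $\zeta\in T$ and $1\leq j\leq m$, define
\[\omega_\zeta=\sum_{i=0}^{N-1}(\zeta/y)^i\,\theta_{i\bmod Q},\qquad\omega^{(j)}=y^{jQ-N}\theta_* .\]
Recall that $N=1$ in $\F$.
The form $\omega_\zeta$ has at most simple poles, all in $\{\zeta,\infty\}\cup\wt A$.
Its residue at $\zeta$ is $1$, the sum of its finite residues is $\kappa$, and its reduction is $dy/(y-\zeta)$.
The form $\omega^{(j)}-y^{jQ-1}dy$ has at most simple poles, all in $\wt A$, so the sum of its finite residues is zero.

Since $y^{-r}=x^{-r}y^{rMQ}$, we have $\omega_\zeta=\sum_{r=0}^{Q-1}\beta_{\zeta,r}^Q\,x^{-r}\theta_r$, where
\[\beta_{\zeta,r}=\zeta^{r/Q}\,y^{rM}\sum_{i\geq0,\ r+Qi<N}(\zeta/y)^i .\]
Consequently
\begin{equation}\label{cartier}
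C_Q(U\omega_\zeta)=\sum_r\beta_{\zeta,r}\,\psi_r(x)\,\frac{dx}{x-1},\qquad C_Q(U\omega^{(j)})=y^j\,\psi_*(x)\,\frac{dx}{x-1}.
\end{equation}

Let $I$ bound the degrees of the $\psi_r$ and $\psi_*$. The forms
\begin{equation}\label{basis}
\beta_{\zeta,r}\,x^i\,\frac{dx}{x-1},\qquad y^jx^i\,\frac{dx}{x-1}\qquad(0\leq i\leq I)
\end{equation}
are defined over $\F$, and we claim that they are linearly independent.
The exponents of $y$ in $\beta_{\zeta,r}$ fill the interval $[-M,0]$ if $r=0$, and the interval $[(r-1)M+1,rM]$ if $r>0$.
These intervals partition a set of $N$ consecutive integers, and the exponents $1,\dots,m$ lie in the interval for $r=1$.
So we may consider one value of $(r,i)$ at a time.
In each interval, at least $|T|$ consecutive exponents differ from $1,\dots,m$.
On these exponents the coefficients of the $\beta_{\zeta,r}$ form an invertible Vandermonde matrix, which proves the claim.

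\medskip
{\it Step 3: a function with prescribed residues.}
We show that there are such an $N$ and a function $h\in\F(y)$, with set of poles $T\cup\{\infty\}$ and with all zeros in $\mu_N\cup\{0\}$, for which $\wt u:=U(y^N)h(y)^Q$ satisfies
\begin{equation}\label{residues}
\Res_\eta(\wt u\,\omega_\zeta)=\Phi_{\eta,\zeta}^Q,\qquad\Res_\eta(\wt u\,\omega^{(j)})=(e_j)_\eta^Q\qquad(\eta,\zeta\in T).
\end{equation}

Start with one permissible value $N_0$.
By (\ref{cartier}), and because $\psi_*$ is monic, it suffices that the products of $h$ with the forms (\ref{basis}) have certain prescribed residues in $\F$ at each $\eta\in T$.
These forms are linearly independent and have at most a simple pole at $\eta$.
So the conditions can be met by prescribing the principal part and the constant term of $h$ at $\eta$.
As there are only finitely many conditions, the principal part can be taken nonzero.
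Choose $h\in\F(y)$ with these expansions, with a pole at $\infty$, and with no other pole.

It remains to arrange the condition on the zeros.
After summing the geometric series, each form in (\ref{basis}) is $dy$ times a rational expression in $y$ and $y^M$ which does not depend on $N$.
For $\eta\in T$ we have $\eta^M=\eta^{-1/Q}$, and the power series $(y/\eta)^M$ in $y-\eta$ depends $p$-adically continuously on $M$.
So the same $h$ has the prescribed residues for every multiple $N$ of $N_0$ which is congruent to $N_0$ modulo a sufficiently high power of $p$.
The nonzero zeros of $h$ lie in $\F^\times$, so they are roots of unity of order prime to $p$.
By the Chinese remainder theorem, we can take $N$ divisible by all these orders.

The finite zeros and poles of $\wt u$ now lie in $\wt w$, and define a weight $\wt{\mathfrak d}$ with positive sum.
The poles of $\wt u$ are $\wt A\cup T\cup\{\infty\}$.
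By (\ref{cartier}), the forms $\wt u\,\omega_\zeta$ and $\wt u\,\omega^{(j)}$ are residue-free on $\wt A$.

\medskip
{\it Step 4: the test.}
Suppose that $\overline{\det\Phi}\neq0$. We claim that $\wt{\mathfrak d}$ is ordinary.

On the disc $\mathcal{O}$, the reduction of $\wt u$ has poles $T\cup\{\infty\}$.
The forms $dy/(y-\zeta)$ are a basis of its space $L$, and by (\ref{residues}) the matrix of residues at $T$ is $(\overline{\Phi}_{\eta,\zeta}^{\,Q})$, which is invertible.
On a disc inside the residue disc of a copy of $c_i$, the reduction is that of the copy of $\mathfrak d_i$, which is ordinary.
The residue disc of a point of $T$ contains no other zero or pole of $\wt u$, and the remaining residue discs contain no pole.
So on every other disc the reduction has at most one pole.
This proves the claim.

By (P2), the first component of $\wt u$ is ordinary.
The first components of the $\omega_\zeta$ are independent elements of its space $L$.
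Thus (\ref{residues}) and the residue theorem give:
\begin{equation}\label{test}
\text{if $\overline{\det\Phi}\neq0$, then the first component of $\det\Phi$ is nonzero.}
\end{equation}

\medskip
{\it Step 5: the algebra $B$.}
Applying (\ref{test}) to the matrix $(\kappa^{1/Q})$, we get $\kappa\in\oo^\times$.
Put $\Xi=\kappa^{-1/Q}\Psi$.
If $\Phi_1$ is a matrix of polynomials of degree at most one, the entries of $\kappa^{1/Q}\Phi_1(\Xi)$ are linear combinations of $\Psi$.
So Lemma \ref{linear} and (\ref{test}) show that $\Xi$ is good.
Let $B=\cl\Xi$.

By (\ref{contains}) and (a), $B$ contains $w$.
The residue at $1$ gives $\psi_0^\flat(1)^Q=U^\flat(1)\in B^\times$, while $\kappa^{-1/Q}\psi^\flat_0(1)\in B$.
Hence $\kappa\in B^\times$, and so $\psi^\flat_r\in B[x]$ for all $r$.
Next, compute the residue of $x^{-r}U^\flat\theta_r/(x-b_i)^Q$ at $b_i$ in two ways. We obtain
\[\Bigl(\frac{\psi^\flat_r(b_i)}{b_i-1}\Bigr)^Q\in B^\times\cdot\Bigl(\frac1{b_i-1}+\frac{f_r(b_i)}{\Delta(b_i)}\Bigr).\]
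Therefore $f_r(b_i)\in B$, and Lagrange interpolation gives $f_r\in\m_B[x]$.

Consider the module $\V$ of the child $c_i$.
By Lemma \ref{rational}(i), we may use $U^\flat$ to define $\V^0$.
The forms $x^{-r}\theta_r$ then lie in $\V^0$, and they are congruent modulo $\m_B\V$ to the forms $x^{-r}dx/(x-1)$.
The latter span $\V^{\mathrm{reg}}$, because $Q>\deg\Gamma$ and $x$, $x-1$ are units modulo $\Gamma$.
This proves (i).

\medskip
{\it Step 6: passage to the parent.}
Write $r_j^{p^s}=g_j(\Xi)/g(\Xi)$ with $g(\Xi)\in\oo^\times$.
Let $\Phi_1$ and $e_j$ be given by Lemma \ref{linear}, and carry out Steps 2--4 with $\Phi=\kappa^{1/Q}\Phi_1(\Xi)$.
The weight $\wt{\mathfrak d}$ is ordinary. Put
\[\omega=\omega^{(j)}-\sum_{\zeta\in T}(\Phi^{-1}e_j)_\zeta^Q\,\omega_\zeta .\]
Then $\wt u\,\omega$ is residue-free, and $\omega-y^{jQ-1}dy$ lies in $L(\wt u)$.
The sum of the finite residues of $\omega$ is
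\[-\kappa\sum_\zeta(\Phi^{-1}e_j)_\zeta^Q=-r_j^{p^sQ}.\]

Choose a chart of $\wt W$ of the form $z=\tau y$.
Then $\tau\in\cl{\wt W}$ and $t_w\in\tau^N\cl{\wt W}^\times$.
In this chart, $\tau^{jQ}\omega$ solves the residue equations of $\wt{\mathfrak d}$ with polynomial part $z^{jQ-1}dz$.
Such a solution is unique: in the first component because $\wt u$ is ordinary, and in the second by Lemma \ref{small}.
If $\wt{\mathfrak d}$ is rational over $B'$, the solution is therefore the one in Lemma \ref{rational}(iii).
The sum of its finite residues is a coefficient of the polynomial $g$ in that lemma, so $\tau^{jQ}r_j^{p^sQ}\in B'$.
Since $jQ<N$ and $B'$ is perfect, we conclude that $\tau^Nr_j\in B'$.
This proves (ii).
\end{proof}

\begin{Prop}\label{good}
Let $w$ be a cluster of some $S\in\PP$.
\begin{enumerate}
\item[(i)] $\R(w)$ is good.
\item[(ii)] Suppose that $w$ has a parent $W$, and let $E\subset\R(w)$ be finite.
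There are a tower over $w$ of degree at least two and an ordinary weight on $\wt w$ such that $t_wE$ is contained in every good closed algebra $B'\supset\cl{\wt W}$ over which this weight is rational.
\end{enumerate}
\end{Prop}

\begin{proof}
We prove both assertions, for all members of $\PP$, by induction on $|w|$.
Let $E\subset\R(w)$ be finite.
Choose finite sets $E_c\subset\R(c)$, for the children $c$ with at least two points, such that $E\subset\cl{w\cup\bigcup_ct_cE_c}$.

We treat these children one after another, building a tower over $w$.
Suppose that the centers used so far lie over children already treated.
Let $w^*$ be the current inverse image of $w$, and let $c^*$ be a copy of the next child $c$.
Since $|c^*|=|c|<|w|$, the induction hypothesis applies to all clusters of $c^*$.
Lemma \ref{distort}, applied to the algebra $\cl{w^*\cup t_{c^*}\R(c^*)}$, gives a finite set $E^*\subset\R(c^*)$ with
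\[t_cE_c\subset\cl{w^*\cup t_{c^*}E^*}.\]
Extend the tower by applying (ii) to $c^*$ and $E^*$.
This puts an ordinary weight on the inverse image of $c^*$.
Move each weight constructed earlier to one copy of its child.

When all children have been treated, some child of the inverse image of $w$ carries no weight.
This is clear if no child had to be treated; otherwise, the last tower produced at least two copies of every other child, and at most one of them is weighted.
Take one more Kummer step, of large degree $N_1$, centered in a child without a weight, and again move each weight to one copy.
Call the resulting cluster $w_1$.
Choose a chart of $w_1$ in which $0$ is the ramification point and $1$ lies in a child without a weight.

The set $w_1$ is stable under $\mu_{N_1}$.
The number of weighted children and the number of points of negative weight do not depend on $N_1$.
So conditions (a) and (b) of Proposition \ref{key} hold for $w_1$ if $N_1$ is large.
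We obtain a good closed algebra $B\supset\cl{w_1}$ over which all the weights are rational.
By Lemma \ref{rational}(ii), each weight was already rational over $B$ at the stage where it was constructed.
Hence $B$ contains each $t_{c^*}E^*$, and so it contains $E$.
Since $E$ was arbitrary, this proves (i).

For (ii), let $d$ be the degree of the tower built so far, and let $W_1$ be the parent of $w_1$.
Let $\lambda\in\cl{w_1}^\times$ and $\Lambda\in\cl{W_1}^\times$ be the leading coefficients of the maps $w_1\to w$ and $W_1\to W$ in the chosen charts.
Both maps come from the same polynomial, so $t_w\lambda=\Lambda t_{w_1}^d$.
Apply Proposition \ref{key}(ii) to the finite set $\lambda^{-1}E\subset B$.
Since $\Lambda t_{w_1}^{d-1}\in\cl{W_1}\subset B'$, we obtain
\[t_wE=\Lambda t_{w_1}^{d-1}\cdot t_{w_1}\lambda^{-1}E\subset B'.\qedhere\]
\end{proof}

\section{Anabelian results for stable curves with rational components}\label{S6}

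\begin{Thm}\label{hom}
Let $\xi,\xi'\in\Mb_{0,n}$.
If there is a normalized open continuous homomorphism $\Pi_\xi\to\Pi_{\xi'}$, then $\xi\rightsquigarrow\xi'$.
Consequently, an open continuous homomorphism $\Pi_\xi\to\Pi_{\xi'}$ exists if and only if $\xi\rightsquigarrow\alpha\xi'$ for some $\alpha\in\mathfrak G$.
\end{Thm}

\begin{proof}
By Corollary \ref{edges}, $\xi'$ lies in the closed stratum $\prod_v\Mb_{0,n_v}$ defined by the dual tree of $\xi$.
The projections of $\xi$ and $\xi'$ to the factor $v$ are $\xi(S_v)$ and $\xi'(S_v)$, where $S_v$ is the configuration of \S\ref{S2}.
Propositions \ref{family}, \ref{good} and \ref{special} give $\xi(S_v)\rightsquigarrow\xi'(S_v)$.
Hence $\xi\rightsquigarrow\xi'$ by Remark \ref{glue}.
The last assertion follows from Proposition \ref{cusps}, (F1) and (F2).
\end{proof}

\begin{Rem}\label{smooth}
On $M_{0,n}$, the relation $\rightsquigarrow$ is specialization.
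So the smooth case of Theorem \ref{hom} is the weak Hom-version conjecture of \cite{HYZ} in genus zero.
Moreover, the inverse of a normalized isomorphism is normalized.
Thus two points of $M_{0,n}$ related by a normalized isomorphism are equal.
\end{Rem}

\begin{Thm}\label{homeo}
The map $\Mb_{0,n}/{\approx}\ \to\overline\Pi_{0,n}$ is a homeomorphism, where the source has the quotient of the Zariski topology.
\end{Thm}

\begin{proof}
The map is well defined by (F1), and it is surjective.
Suppose that $\Pi_\xi\simeq\Pi_{\xi'}$.
After moving $\xi'$ by $\mathfrak G$, the isomorphism and its inverse are normalized.
The dual trees agree by Corollary \ref{edges}.
By the proof of Theorem \ref{hom}, corresponding components are specializations of each other.
So $\xi\equiv\xi'$, which proves injectivity.

For a finite group $G$, let $U_G\subset\Mb_{0,n}$ be the set of points whose group surjects onto $G$.
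It is stable under generization by (F2).
If $\xi\in U_G$, a connected admissible $G$-covering spreads out, so $U_G$ contains a nonempty open subset of the closure of $\xi$.
Since $\Mb_{0,n}$ is noetherian, $U_G$ is open (see also \cite{Y2}).
This proves continuity.

Finally, let $V\subset\Mb_{0,n}$ be closed and stable under $\approx$, with generic points $\xi_1,\dots,\xi_l$, and let $\xi'\notin V$.
The set $V$ is stable under $\rightsquigarrow$ and $\mathfrak G$.
By Theorem \ref{hom}, no $\Pi_{\xi_i}$ surjects onto $\Pi_{\xi'}$.
A finitely generated profinite group which surjects onto every finite quotient of $\Pi_{\xi'}$ surjects onto $\Pi_{\xi'}$, since an inverse limit of nonempty finite sets is nonempty.
So some finite quotient $G$ of $\Pi_{\xi'}$ is a quotient of none of the $\Pi_{\xi_i}$.
Then $U_G$ contains $\xi'$ and is disjoint from $V$.
Hence the image of $V$ is closed.
\end{proof}

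From here on, $\Pi_X$ is the full admissible fundamental group.
We use the main theorem of \cite{Y1}: {\it if two pointed stable curves over algebraically closed fields of characteristic $p$ have isomorphic admissible fundamental groups, then their semi-graphs of anabelioids are isomorphic.}
Explicitly, there are an isomorphism $\rho$ of dual graphs, including the legs at the marked points, isomorphisms $\phi_v:\Pi_v\to\Pi_{\rho(v)}$, and isomorphisms of the edge groups, which are compatible up to conjugacy with the inertia maps at all special points.

\begin{Thm}\label{isom}
Let $\xi,\xi'\in\Mb_{g,n}$, and suppose that all irreducible components of $\xi$ are rational.
Then $\Pi_\xi\simeq\Pi_{\xi'}$ if and only if $\xi\approx\xi'$.
\end{Thm}

\begin{proof}
The condition is sufficient by (F1).
Conversely, take $\rho$ and $\phi_v$ as above.
The vertices $v$ and $\rho(v)$ have the same number $n_v\geq3$ of special points, and the pro-$\ell$ abelianization of $\Pi_v$ has rank $2g_v+n_v-1$.
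So the components of $\xi'$ are rational as well.

For a special point $s$ of $X_v$, the map $\phi_v\circ\iota_s$ is conjugate to $\zeta\mapsto\iota_{\rho(s)}(\zeta^{\sigma_s})$ for some $\sigma_s\in(\Zp)^\times$.
Apply Proposition \ref{cusps} to $\phi_v$.
Its bijection must be $\rho$, and $\sigma_s$ is its exponent, which depends only on $v$ and defines an automorphism of $\F$.
The two branches of a node have the same $\sigma_s$, because both values come from one isomorphism of edge groups.
As the dual graph is connected, all the $\sigma_s$ coincide.

A single element of $\mathfrak G$ therefore normalizes all the $\phi_v$ and makes $\rho$ respect the numberings.
By Remark \ref{smooth}, corresponding components then define the same point of $M_{0,n_v}$.
\end{proof}

\begin{Cor}\label{counter}
If $2g+n\geq6$, there are Frobenius equivalent pointed stable curves of type $(g,n)$ over $\F$ whose admissible fundamental groups are not isomorphic.
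For $g=0$, the homeomorphism conjecture in its original form holds if and only if $n\leq5$.
\end{Cor}

\begin{proof}
Join two vertices of genus zero by $a=\min(g+1,4)$ edges.
Attach $4-a$ legs to the first vertex, and attach the remaining legs and $g+1-a$ loops to the second.
This is a stable graph of type $(g,n)$ with valences $4$ and $2g+n-2\geq4$.
Split the second vertex into a tree, so that the graph has exactly two vertices of valence four and all the others have valence three.

An unordered set of four points on $\mathbb{P}^1$ is classified by the invariant
\[j=\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}\]
of its cross-ratio $\lambda$.
Choose $\lambda\in\F$ with $j\notin\F_p$.
Let $X$ be a curve with the above graph whose two four-pointed components have cross-ratios $\lambda$ and $\lambda$.
Let $X'$ be obtained by replacing the second of these components by its Frobenius twist, which has cross-ratio $\lambda^p$.
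Then $X$ and $X'$ are Frobenius equivalent.
If their groups were isomorphic, Theorem \ref{isom} would give one automorphism of $\F$ taking the unordered pair $(j,j)$ to $(j,j^p)$.
This is impossible.

If $g=0$ and $n\leq5$, at most one component has more than three special points.
Frobenius equivalence then coincides with $\approx$, and Theorem \ref{homeo} applies.
\end{proof}

\begin{Rem}\label{scope}
The introduction of \cite{Y2} uses the assertion that Frobenius equivalent curves have isomorphic admissible fundamental groups.
Corollary \ref{counter} shows that this assertion requires the twists to be simultaneous.
Twisting one component leaves its fundamental group unchanged, but it multiplies the identifications of inertia groups at its nodes with the other components by a power of $p$, and the group of the whole curve detects this.
The converse implication at closed points of genus zero, which is the anabelian content of \cite{Y2}, is recovered and sharpened by Theorem \ref{hom}.

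Our results do not decide the original conjecture for the types $(1,2)$, $(1,3)$, $(2,0)$ and $(2,1)$.
For $g>0$ they also leave open whether $\Mb_{g,n}/{\approx}\ \to\overline\Pi_{g,n}$ is a homeomorphism in general.
\end{Rem}

\end{document}
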